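\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Pointed minimal systems and countable structures]{A short proof that isomorphism of pointed minimal systems is not classifiable by countable structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Li and Peng that conjugacy of pointed minimal compact systems, and conjugacy and flip conjugacy of minimal compact systems, cannot be classified by countable structures. One explicit family of extensions of the dyadic odometer reduces a turbulent action of $c_0$ to all three relations.
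\end{abstract}

\maketitle

\section{Introduction}

Descriptive set theory measures the difficulty of a classification problem by comparing it with other such problems (see \cite{Gao} and \cite{Hjorth}). An equivalence relation $E$ is \textbf{Borel reducible} to an equivalence relation $F$ if there is a Borel map $\theta$ between the underlying standard Borel spaces with $x\,E\,y\Leftrightarrow\theta(x)\,F\,\theta(y)$. It is \textbf{classifiable by countable structures} if it is Borel reducible to the orbit equivalence relation of a Borel action of $S_\infty$, the Polish group of all permutations of $\N$. The standard obstruction to such a classification is Hjorth's turbulence \cite{Hjorth}.

Dynamics provides examples on both sides of this line. Isomorphism of ergodic measure preserving transformations is not classifiable by countable structures (see Foreman and Weiss \cite{FW}). Conjugacy of Cantor systems is classifiable in this sense, and Camerlo and Gao \cite{CG} showed that it has the largest complexity among such relations. Kaya \cite{Kaya} showed that conjugacy of pointed Cantor minimal systems has the complexity of equality of countable sets of reals. For minimal systems on arbitrary compact metric spaces, Li and Peng \cite{LP} obtained the following result, for which we give a short proof.

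\begin{theorem}\label{PCM}
Pointed minimal compact systems are not classifiable by countable structures up to conjugacy.
\end{theorem}

The same argument gives their two companion results.

\begin{theorem}\label{CM}
Minimal compact systems are not classifiable by countable structures up to conjugacy.
\end{theorem}

\begin{theorem}\label{FCM}
Minimal compact systems are not classifiable by countable structures up to flip conjugacy.
\end{theorem}

The proof in \cite{LP} passes through the topological type of sequences and rests on a rigidity theorem for Oxtoby systems \cite[Theorem 5.1]{LP}, which takes a long analysis of periodic blocks. Theorem \ref{CM} has since been strengthened twice, by more elaborate constructions. Peng \cite{Peng} proved it for minimal homeomorphisms of the $2$-torus, by blowing up an orbit of a rotation with the Denjoy--Rees technique. Dai, Deng, Shi, Wu and Yang \cite{DDSWY} proved that conjugacy of minimal compact systems is a complete orbit equivalence relation, using a measure preserving extension theorem for the Hilbert cube and a Bratteli--Vershik skew product.

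We replace each point of a single orbit of the dyadic odometer by a circle, using a one-line formula. A conjugacy must send circles to circles, so after composing it with a power of the map we may assume that it preserves the circle over $0$. This observation takes the place of the rigidity theorem. The parameter of the system is then read off from the way the fibers over $1,2,4,8,\dots$ approach that circle. Apart from elementary topology and descriptive set theory, the only result we use is Hjorth's theorem, which \cite{LP} also uses.

Several ingredients come from earlier work. From \cite{LP} we take the action of $c_0$ on the infinite torus, the device of interleaving a sequence with a fixed dense sequence, and the use of reversibility for flip conjugacy. Our systems are semicocycle extensions of an odometer (see \cite{DD}). Odometer extensions with connected fibers go back to Floyd \cite{Floyd}, and extensions with a prescribed fiber are discussed in \cite{GM}. Peng \cite{Peng} codes a sequence near a blown-up orbit and uses that conjugacies preserve the nontrivial fibers. In \cite{DDSWY} the nontrivial fibers are recognized, as here, as connected components. Our contribution is a model in which each of these steps takes a few lines.

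Section \ref{prelim} fixes notation. The systems are defined in Section \ref{ruler} and classified in Section \ref{iso}. In Section \ref{reduction} we deduce Theorems \ref{PCM}, \ref{CM} and \ref{FCM}, and Section \ref{remarks} contains some remarks.

\section{Preliminaries}\label{prelim}

A \textbf{compact system} $(X,f)$ consists of a nonempty compact metrizable space and a homeomorphism of it. It is \textbf{minimal} if $X$ is the only nonempty closed set $Y$ with $f(Y)=Y$, or equivalently if all orbits are dense. A \textbf{conjugacy} from $(X,f)$ to $(X',f')$ is a homeomorphism $h\colon X\to X'$ with $hf=f'h$. The two systems are \textbf{flip conjugate} if $(X',f')$ is conjugate to $(X,f)$ or to $(X,f^{-1})$. A \textbf{pointed} system $(X,f,x)$ has a distinguished point $x\in X$, and conjugacies of pointed systems must match the distinguished points.

On any space of two-sided sequences, $S$ denotes the shift, $(Sy)(n)=y(n+1)$. Let $Q=[0,1]^{\N}$. As in \cite[Section 2]{LP}, minimal compact systems are coded by the minimal subsystems of $(Q^{\Z},S)$, regarded as points of the hyperspace $\mathcal K(Q^{\Z})$ of compact sets. Pointed systems are coded in $\mathcal K(Q^{\Z})\times Q^{\Z}$. The Borel sets of the hyperspace are generated by the sets $\{K: K\cap U\neq\emptyset\}$ with $U$ open \cite[Section 12.C]{Ke}.

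We write $\T$ for the unit circle in $\mathbb C$ and $\Z_2$ for the group of dyadic integers. The latter is compact, metrizable and totally disconnected, and $\Z$ is dense in it. For $t\in\Z_2\setminus\{0\}$, let $v(t)$ be the largest $k\in\N=\{0,1,\dots\}$ with $t\in 2^k\Z_2$. The function $v$ is locally constant, $v(-t)=v(t)$, and $v(t)\to\infty$ as $t\to0$. Also $v(2^k)=k$, and $2^k\to 0$ in $\Z_2$.

Let a Polish group $G$ act continuously on a Polish space $P$. Given an open neighborhood $U$ of $x\in P$ and an open neighborhood $V$ of the identity, the \textbf{local orbit} $\mathcal O(x,U,V)$ is the set of endpoints of finite chains $x=x_0,x_1,\dots,x_m$ in $U$ with $x_{l+1}\in V\cdot x_l$ for $l<m$. The action is \textbf{turbulent} if all orbits are dense and meager and all local orbits are somewhere dense.

\begin{theorem}[Hjorth {\cite[Corollary 3.19]{Hjorth}}; see also {\cite[Chapter 10]{Gao}}]\label{Hj}
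The orbit equivalence relation of a turbulent action is not classifiable by countable structures.
\end{theorem}

\section{Ruler systems}\label{ruler}

All our systems are subsystems of
$$
\Omega=\Z_2\times\T^{\Z},\qquad T(t,y)=(t+1,Sy).
$$
Let $\pi\colon\Omega\to\Z_2$ be the projection. Fix a sequence $(q_j)$ that is dense in $\T$, so that every point of $\T$ is the limit of a subsequence of it. For $a\in\T^{\N}$ put
$$
\hat a=(\hat a_0,\hat a_1,\hat a_2,\dots)=(q_0,a_0,q_1,a_1,\dots).
$$

\begin{definition}
The \textbf{ruler system} of $a\in\T^{\N}$ is $(X_a,T)$, where
$$
X_a=\{(t,y)\in\Omega:\ y(n)=\hat a_{v(t+n)}\text{ for all }n\in\Z\text{ with }t+n\neq0\}.
$$
Its \textbf{fiber} over $t\in\Z_2$ is $F_a(t)=X_a\cap\pi^{-1}(t)$.
\end{definition}

The set $X_a$ is closed, since its complement is the union over $n\in\Z$ and $k\in\N$ of the open sets
$$
\{(t,y):\ t+n\neq 0,\ v(t+n)=k,\ y(n)\neq\hat a_k\}.
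$$
The definition gives $T(F_a(t))=F_a(t+1)$, so $(X_a,T)$ is a compact system. It also shows what the fibers are.

\begin{fact}\label{fibers}
If $t\notin\Z$, then $F_a(t)$ is a single point. If $t\in\Z$, then $F_a(t)$ is a circle, parametrized by the one free coordinate $y(-t)$.
\end{fact}

For $w\in\T$, let $p_a(w)$ be the point $(0,y)\in F_a(0)$ with $y(0)=w$. Its sequence $y$ follows the marks on a ruler:
$$
\dots,\ q_1,\ q_0,\ a_0,\ q_0,\ \underline{w},\ q_0,\ a_0,\ q_0,\ q_1,\ q_0,\ a_0,\ q_0,\ a_1,\ \dots
$$
The next lemma gives both the minimality and the classification of ruler systems.

\begin{lemma}\label{limit}
Let $x_k\in F_a(2^k)$ for each $k\in\N$. If $k_0<k_1<\cdots$ and $\hat a_{k_l}\to w$, then $x_{k_l}\to p_a(w)$.
\end{lemma}

\begin{proof}
We have $x_k=(2^k,y_k)$ with $y_k(0)=\hat a_k$. So every cluster point $(t,y)$ of $(x_{k_l})$ satisfies $t=0$ and $y(0)=w$. The only such point of the compact set $X_a$ is $p_a(w)$.
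\end{proof}

\begin{lemma}\label{minimal}
The system $(X_a,T)$ is minimal.
\end{lemma}

\begin{proof}
Let $Y\subset X_a$ be nonempty and closed, with $T(Y)=Y$. Then $\pi(Y)$ is closed and invariant under translation by $\Z$, so $\pi(Y)=\Z_2$. Thus $Y$ meets every fiber, and in particular it contains the fibers over $\Z_2\setminus\Z$. Choose $x_k\in Y\cap F_a(2^k)$. Every $w\in\T$ is the limit of a subsequence of $\hat a$, so $p_a(w)\in Y$ by Lemma \ref{limit}. Hence $Y$ contains $F_a(0)$, and therefore $F_a(n)=T^n(F_a(0))$ for all $n\in\Z$.
\end{proof}

\begin{lemma}\label{flip}
The systems $(X_a,T)$ and $(X_a,T^{-1})$ are conjugate.
\end{lemma}

\begin{proof}
The continuous involution $R(t,y)=(-t,(y(-n))_{n\in\Z})$ of $\Omega$ satisfies $RT=T^{-1}R$. It preserves $X_a$ because $v(t-n)=v(-t+n)$.
\end{proof}

\section{Isomorphism type of ruler systems}\label{iso}

\begin{theorem}\label{main}
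For $a,b\in\T^{\N}$ the following are equivalent:
\begin{enumerate}
\item $|a_j-b_j|\to0$.
\item $(X_a,T,p_a(1))$ and $(X_b,T,p_b(1))$ are conjugate.
\item $(X_a,T)$ and $(X_b,T)$ are conjugate.
\item $(X_a,T)$ and $(X_b,T)$ are flip conjugate.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (2)$\Rightarrow$(3) is trivial, and (3)$\Leftrightarrow$(4) follows from Lemma \ref{flip}.

(1)$\Rightarrow$(2). Define $u\colon\Z_2\to\T$ by $u(0)=1$ and $u(t)=\hat b_{v(t)}/\hat a_{v(t)}$ for $t\neq0$. This function is locally constant away from $0$, and it is continuous at $0$ because $\hat b_k/\hat a_k\to1$. Therefore
$$
H(t,y)=\bigl(t,\ (u(t+n)\,y(n))_{n\in\Z}\bigr)
$$
is a homeomorphism of $\Omega$ commuting with $T$. When $t+n\neq0$, we have $y(n)=\hat a_{v(t+n)}$ if and only if $u(t+n)y(n)=\hat b_{v(t+n)}$. So $H(X_a)=X_b$, and $H(p_a(1))=p_b(1)$ since $u(0)=1$.

(3)$\Rightarrow$(1). Let $h\colon X_a\to X_b$ be a conjugacy. The circle $h(F_a(0))$ is connected and $\Z_2$ is totally disconnected, so this circle lies in a single fiber $F_b(m)$. By Fact \ref{fibers}, $m$ is an integer. Replacing $h$ by $T^{-m}h$, we may assume that $h(F_a(0))\subset F_b(0)$. Since $h$ commutes with $T$, it follows that $h(F_a(2^k))\subset F_b(2^k)$ for all $k$.

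Choose $x_k\in F_a(2^k)$ and apply Lemma \ref{limit} to $(x_k)$ in $X_a$ and to $(h(x_k))$ in $X_b$. As $h$ is continuous, for every increasing sequence $(k_l)$ we get
\begin{equation}\label{key}
\hat a_{k_l}\to w\quad\text{and}\quad\hat b_{k_l}\to w'\qquad\Longrightarrow\qquad h(p_a(w))=p_b(w').
\end{equation}
At the even indices, $\hat a$ and $\hat b$ both list the dense sequence $(q_j)$. So (\ref{key}) gives $h(p_a(w))=p_b(w)$ for every $w\in\T$. Now let $(w,w')$ be any cluster point of the sequence $(a_j,b_j)$ in $\T^2$. Using (\ref{key}) at the odd indices, we get $p_b(w')=h(p_a(w))=p_b(w)$, so $w=w'$. Since $\T^2$ is compact, $|a_j-b_j|\to0$.
\end{proof}

\section{The equivalence relation $E_{c_0}$}\label{reduction}

The Banach space $c_0$ of real null sequences acts continuously on $\T^{\N}$ by $(g\cdot a)_j=e^{ig_j}a_j$. Let $E_{c_0}$ be the orbit equivalence relation. Then $a\,E_{c_0}\,b$ holds exactly when $|a_j-b_j|\to0$.

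\begin{theorem}\label{red}
The relation $E_{c_0}$ is Borel reducible to conjugacy of pointed minimal compact systems, to conjugacy of minimal compact systems, and to flip conjugacy of minimal compact systems.
\end{theorem}

\begin{proof}
By Lemma \ref{minimal} and Theorem \ref{main}, it suffices to code $(X_a,T,p_a(1))$ in a Borel way. Fix an embedding $\iota\colon\Omega\to Q$ and put $\Phi(x)=(\iota(T^nx))_{n\in\Z}$. Then $\Phi$ embeds $\Omega$ in $Q^{\Z}$ and $\Phi T=S\Phi$, so our pointed system is coded by $Z_a=\Phi(X_a)$ and $z_a=\Phi(p_a(1))$. Each coordinate of $p_a(1)$ is either a constant or a coordinate of $a$, so $a\mapsto z_a$ is continuous. The orbit of $z_a$ is dense in $Z_a$. Hence, for open $U\subset Q^{\Z}$, the set
$$
\{a: Z_a\cap U\neq\emptyset\}=\bigcup_{n\in\Z}\{a: S^nz_a\in U\}
$$
is open, and $a\mapsto Z_a$ is Borel.
\end{proof}

The following fact is well known. We include the verification.

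\begin{fact}\label{turb}
The action of $c_0$ on $\T^{\N}$ is turbulent.
\end{fact}

\begin{proof}
The orbit of $a$ is dense, since it contains every sequence that differs from $a$ in finitely many coordinates. It is meager, since it is covered by the closed nowhere dense sets $\{b: |a_j-b_j|\le1\text{ for all }j\geq N\}$, $N\in\N$.

Consider a local orbit $\mathcal O(a,U,V)$. Shrinking $U$, we may assume that it restricts finitely many coordinates to open arcs and leaves the others free. Let $b\in U$ differ from $a$ in finitely many coordinates. Moving along the arcs, we can write $b=g\cdot a$, where $g$ is finitely supported and $(sg)\cdot a\in U$ for all $s\in[0,1]$. Choose $m$ with $g/m\in V$. The chain $(lg/m)\cdot a$, $0\le l\le m$, shows that $b\in\mathcal O(a,U,V)$. Such points $b$ are dense in $U$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{PCM}, \ref{CM} and \ref{FCM}]
If one of the three relations were classifiable by countable structures, then so would be $E_{c_0}$, by Theorem \ref{red}. This contradicts Fact \ref{turb} and Theorem \ref{Hj}.
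\end{proof}

\section{Remarks}\label{remarks}

Ruler systems are close relatives of the systems in \cite{LP}. The Oxtoby sequence with periods $3^i$ and letters $x_1,x_2,\dots$ can be written as $z(n)=x_{1+v_3(2n+1)}$, where $v_3$ is the $3$-adic valuation. The rigidity theorem of \cite{LP} covers all fast growing period sequences, for which the nontrivial fibers may lie over uncountably many orbits of the odometer. Our proof is short because it keeps the odometer as a coordinate and has only one such orbit.

Every ruler system is uniquely ergodic. Indeed, an invariant probability measure projects to the Haar measure of $\Z_2$, for which $\Z$ is null, and the fibers over $\Z_2\setminus\Z$ are single points. So Theorems \ref{PCM}, \ref{CM} and \ref{FCM} already hold for uniquely ergodic systems whose connected components are points and circles. Some nontrivial components are needed, since Cantor systems are classifiable by countable structures \cite{CG}.

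\end{document}
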